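\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\newcommand{\PF}{\mathrm{PF}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\Cr}{\mathrm{C}^*_r}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lm}{\lambda}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\sc Direct finiteness and approximate eigenvalues for pseudofunctions on unimodular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

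\begin{abstract}
We prove that the algebra of $p$-pseudofunctions on a unimodular locally compact group is directly finite for every $p$, as are all matrix algebras over it. This settles a problem of Choi, who had treated the case $p=2$, amenable groups and Kunze--Stein groups. For $p\geq2$ we show that the spectrum of every element of these algebras consists of approximate eigenvalues.

For $1\leq p<2$ the same spectral property holds if the group is also amenable. A discrete group has it for matrices of all sizes if and only if it is amenable.

\medskip\noindent MSC 2020: 22D15, 43A15 (primary); 43A07, 46L51, 47A10 (secondary)
\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be a locally compact group and let $1\leq p<\infty$. Write $\lm_p(f)$ for left convolution by $f\in C_c(G)$ on $L^p(G)$. The norm closure of these operators is the algebra $\PF_p(G)$ of \emph{$p$-pseudofunctions}; thus $\PF_1(G)=L^1(G)$ and $\PF_2(G)=\Cr(G)$. We study two linked problems from Choi's paper \cite{Choi15}.

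\paragraph{Questions.}
Suppose that $G$ is unimodular. Is $\PF_p(G)$ \emph{directly finite}, meaning that one-sided inverses in its unitization are two-sided? Is every point of the spectrum of $\lm_p(f)$ an approximate eigenvalue?

\medskip\noindent
Choi answered both questions positively for $p=2$, extending Kaplansky's theorem for discrete groups. For other $p\in(1,\infty)$ he obtained direct finiteness when $G$ is amenable or has the Kunze--Stein property, and left the general case open. Our first result removes these extra hypotheses.

It applies to a larger algebra. Let $\CV_p(G)$ consist of all bounded operators on $L^p(G)$ that commute with right translations, and let $\cI_p(G)$ be the closed two-sided ideal of $\CV_p(G)$ generated by $\PF_p(G)$. For discrete groups this ideal is all of $\CV_p(G)$.

\begin{thm}\label{t:finite}
Let $G$ be unimodular, let $1<p<\infty$, and let $n\geq1$. Then $M_n(\cI_p(G))$ is directly finite. In particular $M_n(\PF_p(G))$ is directly finite, and so is $M_n(\CV_p(\Gamma))$ for every discrete group $\Gamma$.
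\end{thm}

\begin{rem}
Unimodularity cannot be dropped, because $L^1(\mathrm{Aff}(\R))$ is not directly finite \cite{Choi15}. Nor can $\cI_p(G)$ be replaced by $\CV_p(G)$ in general, for any $p$. Indeed, $\mathrm{Aff}(\R)$ is a closed subgroup of the unimodular group $G=\mathrm{GL}_2(\R)$, so $L^1(\mathrm{Aff}(\R))\subseteq M(G)\subseteq\CV_p(G)$.
\end{rem}

The proofs in \cite{Choi15} embed $\PF_p(G)$, or a dense ideal of it, into $\Cr(G)$. We instead reduce to a convolution operator whose kernel is square-integrable. Such a kernel need not act boundedly on $L^2(G)$, but it is a measurable operator for the Plancherel trace, and this is enough to compare dimensions.

The method also addresses the second question. Following \cite{Choi10}, call an algebra of operators on a Banach space \emph{surjunctive} if the spectrum of each of its elements consists of approximate eigenvalues. Matrix algebras will always act on $L^p(G)^n$.

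\begin{thm}\label{t:large-p}
Let $G$ be unimodular, let $2\leq p<\infty$, and let $A\in M_n(\cI_p(G))$. If $I-A$ is injective, then it has dense range. Consequently $M_n(\cI_p(G))$ and $M_n(\PF_p(G))$ are surjunctive.
\end{thm}

The range $p<2$ behaves differently. An example of Willis \cite{Willis} shows that $\ell^1(\Gamma)$ is not surjunctive when $\Gamma$ contains a non-abelian free group; see \cite[\S4]{Choi10}. Choi suggested there that amenability might be the dividing line. He proved that, for amenable $\Gamma$, an injective convolution operator with kernel in $\ell^1(\Gamma)$ and \emph{complemented} range in $\ell^p(\Gamma)$ is surjective. Surjunctivity for all $p$ was known for Moore groups, by work of Runde \cite{Runde}, and for discrete groups of polynomial growth, by work of Tessera \cite{Tessera}. We prove it for all amenable unimodular groups. In fact unimodularity can be replaced by a condition that is also necessary.

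\begin{thm}\label{t:amenable}
Let $G$ be an amenable locally compact group and let $n\geq1$. Then $M_n(\PF_p(G))$ is surjunctive for every $1\leq p<\infty$ if and only if $M_n(\Cr(G))$ is directly finite. In particular, this holds whenever $G$ is amenable and unimodular.
\end{thm}

For discrete groups there is a converse, which needs no free subgroups.

\begin{thm}\label{t:discrete}
Let $\Gamma$ be a discrete group and fix $1\leq p<2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ is amenable;
\item[(ii)] $M_n(\PF_p(\Gamma))$ is surjunctive for every $n$;
\item[(iii)] $\PF_p(\Gamma\times F)$ is surjunctive for every finite group $F$.
\end{enumerate}
\end{thm}

Thus the matrix form of the second question has a complete answer for discrete groups: it is positive exactly when $p\geq2$ or the group is amenable. This confirms Choi's suggestion up to finite direct factors. We have not been able to dispense with the factor $F$ in (iii); see Question~\ref{q:scalar}.

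Section~\ref{s:prelim} collects some elementary lemmas. Section~\ref{s:L2} treats square-integrable kernels, and Section~\ref{s:unimodular} deduces Theorems~\ref{t:finite} and~\ref{t:large-p}. Theorem~\ref{t:amenable} is proved in Section~\ref{s:amenable} and Theorem~\ref{t:discrete} in Section~\ref{s:nonamenable}. The last section records what remains open. An appendix proves the version of Herz's transference argument that we need.

\section{Directly finite and surjunctive algebras of operators}\label{s:prelim}

An algebra $\cA$ is directly finite if $a+b=ab$ implies $a+b=ba$ for $a,b\in\cA$. This property passes to subalgebras. For an algebra of operators it says that $(I-A)(I-B)=I$ implies $(I-B)(I-A)=I$.

An operator $T$ is \emph{bounded below} if $\norm{T\xi}\geq c\norm{\xi}$ for some $c>0$ and all $\xi$. A spectral value $z$ of $A$ fails to be an approximate eigenvalue precisely when $A-zI$ is bounded below and not surjective. The next two lemmas are standard; compare \cite[\S2]{Choi10}.

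\begin{lem}\label{l:stable}
Let $S,T$ be operators on a Banach space, with $\norm{T\xi}\geq c\norm{\xi}$ for all $\xi$ and $\norm{S-T}<c/2$. Then $S$ is bounded below, and it is surjective if and only if $T$ is. Hence, on a norm-continuous path of operators that are bounded below, either all are surjective or none is.
\end{lem}

\begin{proof}
Both operators are bounded below by $c/2$. If one is surjective, its inverse has norm at most $2/c$, and a Neumann series inverts the other.
\end{proof}

\begin{lem}\label{l:dense}
Let $\cA$ be an algebra of operators on a Banach space.
\begin{enumerate}
\item[(i)] Suppose that, for all $A$ in a norm-dense subset of $\cA$, the operator $I-A$ is surjective whenever it is bounded below. Then $\cA$ is surjunctive.
\item[(ii)] If $\cA$ is surjunctive, then it is directly finite.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $B\in\cA$ and that $B-zI$ is bounded below but not surjective. By Lemma~\ref{l:stable} we may assume $z\neq0$. The same lemma shows that $I-A$ is bounded below and not surjective for every $A$ close to $z^{-1}B$, which is a contradiction.

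(ii) If $(I-A)(I-B)=I$, then $I-B$ is bounded below. It is therefore invertible, and its inverse must be $I-A$.
\end{proof}

\begin{lem}\label{l:swap}
Let $U\colon X\to Y$ and $V\colon Y\to X$ be bounded operators between Banach spaces. Then $I-UV$ is injective if and only if $I-VU$ is. The same holds for the property of having dense range.
\end{lem}

\begin{proof}
If $VU\xi=\xi\neq0$, then $U\xi$ is a non-zero fixed vector of $UV$. This and symmetry give the first statement. Apply it to the adjoints to get the second.
\end{proof}

We use left Haar measure, with modular function $\Delta$, and identify $L^p(G)^n$ with $L^p(G\times\{1,\dots,n\})$. The index conjugate to $p$ is denoted by $q$. Duality pairings are sesquilinear, so that for a matrix $f\in M_n(C_c(G))$ we have
\[
\lm_p(f)^*=\lm_q(f^*),\qquad\text{where } f^*(x)=\Delta(x)^{-1}f(x^{-1})^*.
\]

\begin{lem}\label{l:smooth}
Let $G$ be any locally compact group, let $f\in M_n(C_c(G))$, and let $1\leq r\leq s<\infty$. If $I-\lm_s(f)$ is injective, then so is $I-\lm_r(f)$.
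\end{lem}

\begin{proof}
Suppose $f*\eta=\eta$ with $0\neq\eta\in L^r(G)^n$. Choose $\phi\in C_c(G)$ with $\eta*\phi\neq0$. The function
\[
(\eta*\phi)(x)=\int_G\eta(xy)\phi(y^{-1})\,dy
\]
is in $L^r$ by Minkowski's inequality and is bounded by H\"older's inequality. Hence it lies in $L^s(G)^n$, where it is fixed by $\lm_s(f)$.
\end{proof}

\section{Square-integrable kernels, via measurable operators}\label{s:L2}

We recall some facts about non-commutative integration from \cite{Nelson} and \cite[\S IX.2]{Takesaki}. Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. The $\tau$-measurable operators form a $*$-algebra containing $\cM$, $L^2(\cM,\tau)$ and $L^1(\cM,\tau)$. The last of these spaces is the predual of $\cM$, and $\norm{xy}_1\leq\norm{x}_2\norm{y}_2$. Each measurable operator $x$ has left and right support projections $l(x),r(x)\in\cM$, and these have equal trace by polar decomposition. A product $xz$ vanishes if and only if $r(x)l(z)=0$.

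The following lemma is a Fredholm alternative in the style of Breuer \cite{Breuer}. We prove it because $x$ may be unbounded.

\begin{lem}\label{l:fredholm}
Let $x\in L^2(\cM,\tau)$. If $xz=z$ for some non-zero $z\in L^2(\cM,\tau)$, then $x^*z'=z'$ for some non-zero $z'\in L^2(\cM,\tau)$.
\end{lem}

\begin{proof}
Let $Q$ be the spectral projection of $|x|$ for $(1/2,\infty)$. Then $\tau(Q)\leq4\norm{x}_2^2$ and $\norm{x(1-Q)}\leq1/2$. So $b=1-x(1-Q)$ is invertible in $\cM$, and
\[
1-x=b(1-y),\qquad\text{where } y=b^{-1}xQ.
\]
Since $r(y)\leq Q$, the projection $P=l(y)\vee r(y)$ has trace at most $2\tau(Q)<\infty$. Put $w=P-y$, so that $w=PwP$ and $1-y=(1-P)+w$.

From $(1-y)z=0$ we get $(1-P)z=0$ and $wz=0$. Hence $0\neq l(z)\leq P-r(w)$. The projection $e=P-l(w)$ therefore satisfies
\[
0<\tau(P-r(w))=\tau(e)<\infty,
\]
and also $(1-y^*)e=0$. As $1-x^*=(1-y^*)b^*$, we may take $z'=(b^*)^{-1}e$.
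\end{proof}

Now let $G$ be unimodular. By the Plancherel theorem (see \cite{Kunze}), the group von Neumann algebra $\VN(G)$ has a faithful normal semifinite trace for which $\lm_2|_{C_c(G)}$ extends to a $*$-preserving unitary from $L^2(G)$ onto $L^2(\VN(G))$. Take $\cM=M_N(\VN(G))$, and let $\tau$ be the tensor product of this trace with the matrix trace $\operatorname{Tr}$. We obtain a $*$-preserving unitary
\[
M_N(L^2(G))\to L^2(\cM,\tau),\qquad a\mapsto\widehat a .
\]
For discrete groups, this way of viewing $\ell^2$-functions as unbounded operators is familiar from work on zero divisors, such as \cite{Linnell}.

\begin{prop}\label{p:L2}
Let $G$ be unimodular and let $k\in M_N(L^2(G))$. The equation $k*\xi=\xi$ has a non-zero solution in $L^2(G)^N$ if and only if the equation $k^**\eta=\eta$ does.
\end{prop}

\begin{proof}
Working column by column, we may look for solutions in $M_N(L^2(G))$ instead. By Lemma~\ref{l:fredholm} and symmetry, it then suffices to prove that for $k,a\in M_N(L^2(G))$,
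\begin{equation}\label{eq:dictionary}
k*a=a\iff\widehat k\,\widehat a=\widehat a .
\end{equation}
Put $d=\widehat k\,\widehat a-\widehat a$. For every $h\in M_N(C_c(G))$ we have
\[
\int_G\operatorname{Tr}\bigl(h(x)^*(k*a-a)(x)\bigr)\,dx=\tau(\widehat h^{\,*}d).
\]
Indeed, this is the Plancherel identity when $k,a\in M_N(C_c(G))$. Both sides are continuous in $(k,a)$ for the $L^2$-norms, since $\norm{k*a}_\infty\leq\norm{k}_2\norm{a}_2$ and $\widehat h\in\cM\cap L^2(\cM,\tau)$. In particular, $d=0$ implies $k*a=a$.

Conversely, suppose $k*a=a$. Then $\tau(\widehat g\,\widehat h\,d)=0$ for all $g,h\in M_N(C_c(G))$. Now $\widehat h\,d\in L^1(\cM,\tau)$, and the operators $\widehat g$ are ultraweakly dense in $\cM$, so $\widehat h\,d=0$. Thus $\widehat h\,l(d)=0$ for all $h$, and density gives $l(d)=0$. This proves \eqref{eq:dictionary}.
\end{proof}

\section{Direct finiteness of $\PF_p(G)$ for unimodular groups}\label{s:unimodular}

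In this section $G$ is unimodular. We use the inclusion $L^r\cap L^\infty\subseteq L^s$ for $r\leq s$ twice: first to pass from $L^q$ to $L^2$, and then to pass from $L^2$ to $L^p$. Both steps require $p\geq2$.

\begin{lem}\label{l:kernel}
Let $2\leq p<\infty$, let $B\in\CV_p(G)$, and let $f,g\in C_c(G)$. There is $k\in L^q(G)\cap L^\infty(G)$ such that
\[
\lm_p(g)B\lm_p(f)\xi=k*\xi\qquad(\xi\in L^p(G)).
\]
\end{lem}

\begin{proof}
Put $K=\lm_p(g)B\lm_p(f)$. For each $\xi\in L^p(G)$ the function $K\xi$ is continuous. Its value at the identity satisfies
\[
|(K\xi)(1)|\leq\norm{g}_q\norm{B}\,\norm{f*\xi}_p
\leq\norm{g}_q\norm{B}\min\bigl(\norm{f}_1\norm{\xi}_p,\ \norm{f}_p\norm{\xi}_1\bigr).
\]
The first bound in the minimum gives $k\in L^q(G)$ with $(K\xi)(1)=\int_G k(y)\xi(y^{-1})\,dy$. The second shows that $k$ is essentially bounded. Since $K$ commutes with right translations, applying the formula to $y\mapsto\xi(yx)$ gives $(K\xi)(x)=(k*\xi)(x)$.
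\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:large-p}]
Finite sums of operators $X\lm_p(f*g)Y$, with $X,Y\in\CV_p(G)$ and $f,g\in C_c(G)$, are dense in $\cI_p(G)$. Collecting the summands into matrices, we can write
\[
A=R+X\lm_p(f)\lm_p(g)Y,\qquad\norm{R}<1,
\]
where $f,g\in M_N(C_c(G))$ for some $N$, and $X$ and $Y$ are $n\times N$ and $N\times n$ matrices over $\CV_p(G)$. Put
\[
U=(I-R)^{-1}X\lm_p(f),\qquad V=\lm_p(g)Y,
\]
so that $I-A=(I-R)(I-UV)$. The entries of $Y(I-R)^{-1}X$ belong to $\CV_p(G)$. By Lemma~\ref{l:kernel}, therefore, $VU$ is convolution by a matrix $k$ with entries in $L^q(G)\cap L^\infty(G)$. These entries also lie in $L^2(G)$ and in $L^p(G)$.

Suppose that $I-A$ does not have dense range. By Lemma~\ref{l:swap}, neither does $I-VU$. So there is a non-zero $\eta\in L^q(G)^N$ with
\[
\ip{k*\xi}{\eta}=\ip{\xi}{\eta}\qquad(\xi\in C_c(G)^N).
\]
Since $k$ has entries in $L^p(G)$, the double integral on the left converges absolutely, and Fubini's theorem gives $\eta=k^**\eta$. H\"older's inequality now shows that $\eta$ is bounded. Hence $\eta\in L^2(G)^N$.

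By Proposition~\ref{p:L2} there is a non-zero $\xi\in L^2(G)^N$ with $\xi=k*\xi$. It is bounded, by the Cauchy--Schwarz inequality, and so belongs to $L^p(G)^N$. Thus $I-VU$ is not injective, and by Lemma~\ref{l:swap} neither is $I-A$.

This proves the first assertion. An operator that is bounded below and has dense range is surjective, so the second follows from Lemma~\ref{l:dense}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
For $p\geq2$, combine Theorem~\ref{t:large-p} with Lemma~\ref{l:dense}(ii). For $1<p<2$, taking adjoints maps $\CV_p(G)$ onto $\CV_q(G)$ and $\PF_p(G)$ onto $\PF_q(G)$. It therefore gives a conjugate-linear anti-isomorphism from $M_n(\cI_p(G))$ onto $M_n(\cI_q(G))$, and such a map preserves direct finiteness.
\end{proof}

\section{Amenable groups, via interpolation}\label{s:amenable}

We no longer assume that $G$ is unimodular. Fix $f\in M_n(C_c(G))$ and write $T_r=I-\lm_r(f)$ for $1\leq r<\infty$. Herz showed that upper bounds for convolution operators on an amenable group pass from $L^p$ to $L^r$ when $r$ lies between $p$ and $2$; see \cite{Herz} and the appendix of \cite{Choi15}. We need a counterpart for lower bounds, which is proved in Appendix~\ref{app:Herz}.

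\begin{prop}\label{p:transfer}
Let $G$ be amenable, let $1\leq p<\infty$, and suppose that $\norm{T_p\xi}_p\geq c\norm{\xi}_p$ for all $\xi\in L^p(G)^n$. If $r=2$, or if $p\leq r\leq2$, then
\[
\norm{T_r\xi}_r\geq\frac cn\norm{\xi}_r\qquad(\xi\in L^r(G)^n).
\]
\end{prop}

The other ingredient is the following special case of Shneiberg's stability theorem for complex interpolation scales.

\begin{thm}[Shneiberg \cite{Shneiberg}]\label{t:Shneiberg}
Let $1\leq r_0<r_1<\infty$, and let $T$ be a linear operator on $L^{r_0}(\mu)+L^{r_1}(\mu)$ that is bounded on each summand. The set of $r\in(r_0,r_1)$ for which $T$ is invertible on $L^r(\mu)$ is open.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:amenable}]
Necessity follows from Lemma~\ref{l:dense}(ii) with $p=2$, and the last sentence of the theorem follows from Theorem~\ref{t:finite}. So assume that $M_n(\Cr(G))$ is directly finite. By Lemma~\ref{l:dense}(i), it is enough to show that $T_p$ is surjective whenever it is bounded below, say by $c>0$.

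By Proposition~\ref{p:transfer}, $T_2$ is bounded below. It therefore has the left inverse $S=(T_2^*T_2)^{-1}T_2^*$ in the $\mathrm{C}^*$-algebra $\C I+M_n(\Cr(G))$. Since $S=I+S\lm_2(f)$, direct finiteness shows that $T_2$ is invertible.

Suppose first that $p\geq2$. The operator $T_2^*=I-\lm_2(f^*)$ is injective. By Lemma~\ref{l:smooth}, so is $T_p^*=I-\lm_q(f^*)$. Hence $T_p$ has dense range, and is surjective.

Now suppose that $1\leq p<2$, and let
\[
J=\{r\in[p,2]: T_r\text{ is invertible}\}.
\]
We know that $2\in J$. By Proposition~\ref{p:transfer}, $T_r$ is bounded below by $c/n$ for every $r\in[p,2]$.

We claim that $J$ is closed. If $r\in J$ then $\norm{T_r^{-1}}\leq n/c$. Taking adjoints, and writing $r'$ for the conjugate index, we get
\begin{equation}\label{eq:dual}
\norm{\eta-f^**\eta}_{r'}\geq\frac cn\norm{\eta}_{r'}\qquad(\eta\in C_c(G)^n).
\end{equation}
The $L^s$-norm of a compactly supported continuous function is continuous in $s\in[1,\infty]$. Hence \eqref{eq:dual} holds for every $r$ in the closure of $J$. If such an $r$ is greater than $1$, then $T_r^*$ is bounded below, so $T_r$ is surjective. If $r=1$, then $\eta\mapsto\eta-f^**\eta$ is bounded below on $C_0(G)^n$, so its adjoint $\mu\mapsto\mu-f*\mu$ is surjective on $M(G)^n$. Given $h\in L^1(G)^n$, choose $\mu$ with $\mu=h+f*\mu$. Since $L^1(G)$ is an ideal in $M(G)$, we have $\mu\in L^1(G)^n$, and again $T_r$ is surjective. This proves the claim.

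Let $r_*$ be the infimum of those $r$ with $[r,2]\subseteq J$. Then $r_*\in J$. If $r_*>p$, then Theorem~\ref{t:Shneiberg}, with $r_0=1$ and $r_1=3$, shows that $J$ contains an interval to the left of $r_*$. This is impossible, so $p=r_*\in J$.
\end{proof}

\section{Groups for which surjunctivity fails when $p<2$}\label{s:nonamenable}

Throughout this section $1\leq p<2$. We start with a variant of Willis's example, which settles the scalar problem for groups containing the free group $\mathbb F_2$.

\begin{eg}\label{eg:free}
Let $a,b$ freely generate $\mathbb F_2$. Convolution by $a+a^{-1}+b+b^{-1}$ is the adjacency operator of a $4$-regular tree. Fix an end of this tree, so that every vertex has one parent and three children. The adjacency operator is then $P+P'$, where $(P\xi)(x)$ is the value of $\xi$ at the parent of $x$, and $(P'\xi)(x)$ is the sum of its values at the children. We have
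\[
\norm{P\xi}_p=3^{1/p}\norm{\xi}_p,\qquad\norm{P'}\leq3^{1-1/p}<3^{1/p}.
\]
So $P+tP'$ is bounded below for $0\leq t\leq1$. As $P$ is not surjective, Lemma~\ref{l:stable} shows that $P+P'$ is not surjective. By decomposing into cosets, we see that $\PF_p(\Gamma)$ is not surjunctive for any discrete $\Gamma\supseteq\mathbb F_2$. Together with Theorem~\ref{t:large-p}, this answers the question about $\ell^p(\mathbb F_2)$ posed in \cite[\S5]{Choi10}.
\end{eg}

For a general non-amenable group we construct a rectangular matrix.

\begin{thm}\label{t:collapse}
Let $\Gamma$ be a non-amenable discrete group and let $1\leq p<2$. For some $N$ there is an $N\times(N+1)$ matrix over $\C\Gamma$ which is bounded below as an operator from $\ell^p(\Gamma)^{N+1}$ to $\ell^p(\Gamma)^N$.
\end{thm}

This is an analytic counterpart of a theorem of Bartholdi and Kielak \cite{Bartholdi}, which characterizes non-amenability by injective maps from a free module over the group algebra to one of smaller rank. For amenable groups, obstructions to such embeddings of $\ell^p$-spaces were found by Gournay \cite{Gournay}. Our construction places a nearly Euclidean subspace of $\ell^1_N$ at each vertex of a graph with a spectral gap. That idea comes from the theory of expander codes, and is used for finite graphs by Guruswami, Lee and Razborov \cite{GLR}.

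For $w\in\C^N$, write $|w|_r=(N^{-1}\sum_i|w_i|^r)^{1/r}$. We need two classical results.

\begin{thm}[Kashin \cite{Kashin}; see also {\cite[Ch.~6]{Pisier}}]\label{t:Kashin}
There is an absolute constant $C$ such that, for every $N$, some subspace $W\subseteq\C^N$ with $\dim W>N/2$ satisfies $|w|_2\leq C|w|_1$ for all $w\in W$.
\end{thm}

The usual statement concerns subspaces of $\R^N$ of any prescribed proportional dimension. Complexifying such a subspace at most doubles the constant.

\begin{thm}[Kesten \cite{Kesten}]\label{t:Kesten}
If $\Gamma$ is non-amenable and $\varepsilon>0$, there are $s_1,\dots,s_N\in\Gamma$, not necessarily distinct, with
$\norm{N^{-1}\sum_{i=1}^N\lm_2(s_i)}\leq\varepsilon$.
\end{thm}

Kesten's criterion gives one such average of norm less than $1$, and its powers give the form stated here.

\begin{proof}[Proof of Theorem~\ref{t:collapse}]
Let $C$ be the constant of Theorem~\ref{t:Kashin}. Since $p<2$, we can choose $L>0$ and then $\varepsilon>0$ such that
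\begin{equation}\label{eq:constants}
2CL^{p/2-1}\leq\tfrac14,\qquad L^p\varepsilon\leq\tfrac14 .
\end{equation}
Choose $s_1,\dots,s_N$ by Theorem~\ref{t:Kesten}, and then $W\subseteq\C^N$ by Theorem~\ref{t:Kashin}. Note that $|w|_2\leq C|w|_p$ for $w\in W$.

Let $\Omega=\Gamma\times\{1,\dots,N\}$, with each point given mass $1/N$. We regard $\ell^p(\Gamma;W)$ as a subspace of $L^p(\Omega)$, and define
\[
D\colon\ell^p(\Gamma;W)\oplus\ell^p(\Gamma;W)\to L^p(\Omega),\qquad
D(\xi,\eta)(x,i)=\xi_i(x)-\eta_i(s_i^{-1}x).
\]
We shall prove that
\begin{equation}\label{eq:lower}
\norm{D(\xi,\eta)}_p^p\geq\tfrac12\bigl(\norm{\xi}_p^p+\norm{\eta}_p^p\bigr).
\end{equation}
With respect to a basis of $W$, the operator $D$ is a matrix over $\C\Gamma$ with $N$ rows and $2\dim W\geq N+1$ columns. So the theorem follows from \eqref{eq:lower} by deleting any surplus columns.

Put $a(x)=|\xi(x)|_p$ and $b(x)=|\eta(x)|_p$. Define $u,v\in L^2(\Omega)$ by
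\[
u(x,i)=|\xi_i(x)|^{p/2},\qquad v(x,i)=|\eta_i(s_i^{-1}x)|^{p/2}.
\]
Then $\norm{u}_2^2=\sum_xa(x)^p=\norm{\xi}_p^p$ and $\norm{v}_2^2=\sum_xb(x)^p=\norm{\eta}_p^p$.

Write $u=u'+u''$, where $u''$ is the restriction of $u$ to the set on which $|\xi_i(x)|>La(x)$. On this set $a(x)>0$ and $|\xi_i(x)|^p\leq(La(x))^{p-2}|\xi_i(x)|^2$. Since $\xi(x)\in W$, it follows that
\[
\norm{u''}_2^2\leq\sum_{x:\,a(x)>0}(La(x))^{p-2}|\xi(x)|_2^2\leq C^2L^{p-2}\norm{u}_2^2 .
\]
Likewise, write $v=v'+v''$, where $v''$ is the restriction of $v$ to the set on which $|\eta_i(s_i^{-1}x)|>Lb(s_i^{-1}x)$. Changing variable in $x$ for each fixed $i$, the same calculation gives $\norm{v''}_2^2\leq C^2L^{p-2}\norm{v}_2^2$.

The remaining parts satisfy $u'(x,i)\leq(La(x))^{p/2}$ and $v'(x,i)\leq(Lb(s_i^{-1}x))^{p/2}$. Hence
\[
\ip{u'}{v'}\leq L^p\Bigl\langle a^{p/2},\ \frac1N\sum_{i=1}^N\lm_2(s_i)b^{p/2}\Bigr\rangle
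\leq L^p\varepsilon\,\norm{u}_2\norm{v}_2 .
\]
Combining these estimates with \eqref{eq:constants}, we obtain
\[
\ip{u}{v}=\ip{u'}{v'}+\ip{u'}{v''}+\ip{u''}{v}\leq\tfrac12\norm{u}_2\norm{v}_2 .
\]
Finally, $\bigl||\alpha|^{p/2}-|\beta|^{p/2}\bigr|\leq|\alpha-\beta|^{p/2}$ for all $\alpha,\beta\in\C$, because $p/2\leq1$. Therefore
\[
\norm{D(\xi,\eta)}_p^p\geq\norm{u-v}_2^2
\geq\norm{u}_2^2+\norm{v}_2^2-\norm{u}_2\norm{v}_2
\geq\tfrac12\bigl(\norm{u}_2^2+\norm{v}_2^2\bigr),
\]
which is \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:discrete}]
If $\Gamma$ is amenable then so is each $\Gamma\times F$, and (ii) and (iii) follow from Theorem~\ref{t:amenable}.

Suppose that $\Gamma$ is not amenable. Append a row of zeros to the matrix of Theorem~\ref{t:collapse}. The result is a matrix $T\in M_n(\C\Gamma)$, with $n=N+1$, which is bounded below and not surjective on $\ell^p(\Gamma)^n$. So (ii) fails.

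Let $F$ be the symmetric group on $n+1$ letters. It has an irreducible representation of dimension $n$, so $\C F\cong M_n(\C)\oplus\mathcal R$ for some unital algebra $\mathcal R$. Accordingly,
\[
\C[\Gamma\times F]\cong M_n(\C\Gamma)\oplus(\mathcal R\otimes\C\Gamma),\qquad
\ell^p(\Gamma\times F)\cong M_n(\ell^p(\Gamma))\oplus(\mathcal R\otimes\ell^p(\Gamma)),
\]
the second isomorphism holding up to equivalence of norms. The element $(T,1)$ acts as the direct sum of $n$ copies of $T$ and an identity operator. It is bounded below and not surjective, so (iii) fails.
\end{proof}

Theorem~\ref{t:discrete} does not extend to all unimodular groups, as the next example shows when $H=\mathbb F_2$.

\begin{eg}\label{eg:R}
Let $H$ be any locally compact group. We show that $M_n(\PF_p(H\times\R))$ is surjunctive for every $n$.

Put $X=L^p(H)^n$. For $f\in M_n(C_c(H\times\R))$, the operator $T=I-\lm_p(f)$ acts on $L^p(\R;X)$ by $T\xi=\xi-\Phi*\xi$, where $\Phi(s)=\lm_p(f(\cdot,s))$ is norm-continuous and compactly supported. Suppose that $T$ is bounded below, and set
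\[
T^{(t)}=I-\int_\R e^{-its}\Phi(s)\,ds\qquad(t\in\R).
\]
Testing $T$ on the functions $s\mapsto e^{its}1_{[-m,m]}(s)v$ with $v\in X$, and letting $m\to\infty$, shows that each $T^{(t)}$ is bounded below. The map $t\mapsto T^{(t)}$ is smooth and tends to $I$ at infinity. By Lemma~\ref{l:stable}, every $T^{(t)}$ is invertible.

For $\phi\in C_c^\infty(\R)$ and $v\in X$, the function $\xi(s)=\int e^{its}\phi(t)(T^{(t)})^{-1}v\,dt$ is rapidly decreasing, and $(T\xi)(s)=\bigl(\int e^{its}\phi(t)\,dt\bigr)v$. These images span a dense subspace of $L^p(\R;X)$. So $T$ is surjective, and Lemma~\ref{l:dense}(i) applies.
\end{eg}

\section{Concluding questions}

The scalar form of Choi's suggestion is not completely settled by Theorem~\ref{t:discrete}.

\begin{qu}\label{q:scalar}
Let $1\leq p<2$. Is there a non-amenable discrete group $\Gamma$ for which $\PF_p(\Gamma)$ is surjunctive?
\end{qu}

Such a group could not contain $\mathbb F_2$, by Example~\ref{eg:free}. It would also lose the property on taking a direct product with a suitable finite group.

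We have not determined which non-unimodular groups have directly finite reduced $\mathrm{C}^*$-algebras, a problem also raised in \cite{Choi15}. One may still ask whether the case $p=2$ controls the others.

\begin{qu}
If $M_n(\Cr(G))$ is directly finite, must $M_n(\PF_p(G))$ be directly finite for every $1<p<\infty$?
\end{qu}

By Theorems~\ref{t:finite} and~\ref{t:amenable}, a counterexample would have to be both non-unimodular and non-amenable.

\appendix
\section{Proof of Proposition~\ref{p:transfer}}\label{app:Herz}

The argument follows Herz \cite{Herz}. We first pass to vector-valued functions, using the Marcinkiewicz--Zygmund method of averaging with stable random variables, and then apply Reiter's condition. We may assume $r\neq p$.

Let $E=L^r(G)$. On $L^p(G;E)^n$ use the norm $\norm{\Xi}^p=\sum_i\int_G\norm{\Xi_i(x)}_E^p\,dx$, and consider the bounded operator $\widetilde T\Xi=\Xi-f*\Xi$. We first show that
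\begin{equation}\label{eq:vector}
\norm{\widetilde T\Xi}\geq c\norm{\Xi}.
\end{equation}
By density we may assume that $\Xi=\sum_{j=1}^m\xi^{(j)}\otimes e_j$, where $\xi^{(j)}\in L^p(G)^n$ and the $e_j$ are disjointly supported unit vectors in $E$.

As $r\leq2$, there are independent complex random variables $Z_1,\dots,Z_m$ with
\[
\E\exp\bigl(i\operatorname{Re}(\alpha Z_j)\bigr)=\exp(-|\alpha|^r)\qquad(\alpha\in\C).
\]
The moment $\kappa=\E|Z_1|^p$ is positive, and it is finite because $p<r$ or $r=2$. For scalars $\alpha_j$, the sum $\sum_j\alpha_jZ_j$ has the same distribution as $\norm{\sum_j\alpha_je_j}_E\,Z_1$. Putting $\zeta=\sum_jZ_j\xi^{(j)}$ and using Fubini's theorem, we find that
\[
\kappa\norm{\widetilde T\Xi}^p=\E\norm{T_p\zeta}_p^p\geq c^p\,\E\norm{\zeta}_p^p=c^p\kappa\norm{\Xi}^p .
\]
This proves \eqref{eq:vector}.

Now let $\xi\in L^r(G)^n$ and write $\nu(\xi)=(\sum_i\norm{\xi_i}_r^p)^{1/p}$. Given $\delta>0$, amenability provides $u\in C_c(G)$ with $\norm{u}_p=1$ and $\norm{u-\lm_p(y)u}_p\leq\delta$ for all $y$ in the support of $f$. Here $\lm_p(y)$ denotes left translation. Put $\Xi(x)=u(x)\lm_r(x^{-1})\xi$, so that $\norm{\Xi}=\nu(\xi)$. Then
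\[
(\widetilde T\Xi)(x)-u(x)\lm_r(x^{-1})T_r\xi
=\int_G\bigl(u(x)-u(y^{-1}x)\bigr)f(y)\lm_r(x^{-1}y)\xi\,dy .
\]
By Minkowski's inequality, the right-hand side has norm at most $\delta\,\nu(\xi)\sum_{i,j}\norm{f_{ij}}_1$ in $L^p(G;E)^n$. The function $x\mapsto u(x)\lm_r(x^{-1})T_r\xi$ has norm $\nu(T_r\xi)$. Applying \eqref{eq:vector} and letting $\delta\to0$ gives $\nu(T_r\xi)\geq c\,\nu(\xi)$. Comparing the $\ell^p$- and $\ell^r$-norms on $\C^n$, we conclude that
\[
\norm{T_r\xi}_r\geq c\,n^{-|1/p-1/r|}\norm{\xi}_r\geq\frac cn\norm{\xi}_r .
\]
This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Bartholdi}
{\sc L.~Bartholdi}, {\em Amenability of groups is characterized by Myhill's theorem} (with an appendix by D.~Kielak), J. Eur. Math. Soc., 21 (2019), pp.~3191--3197.

\bibitem{Breuer}
{\sc M.~Breuer}, {\em Fredholm theories in von Neumann algebras.~I}, Math. Ann., 178 (1968), pp.~243--254.

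\bibitem{Choi10}
{\sc Y.~Choi}, {\em Group representations with empty residual spectrum}, Integral Equations Operator Theory, 67 (2010), pp.~95--107. Erratum: 69 (2011), pp.~149--150. arXiv:0906.2854.

\bibitem{Choi15}
{\sc Y.~Choi}, {\em Directly finite algebras of pseudofunctions on locally compact groups}, Glasg. Math. J., 57 (2015), pp.~693--707. arXiv:1205.4354.

\bibitem{Gournay}
{\sc A.~Gournay}, {\em Further properties of $\ell^p$ dimension}, J. Funct. Anal., 266 (2014), pp.~487--513. arXiv:1202.5266.

\bibitem{GLR}
{\sc V.~Guruswami, J.~R. Lee and A.~Razborov}, {\em Almost Euclidean subspaces of $\ell_1^N$ via expander codes}, Combinatorica, 30 (2010), pp.~47--68.

\bibitem{Herz}
{\sc C.~Herz}, {\em The theory of $p$-spaces with an application to convolution operators}, Trans. Amer. Math. Soc., 154 (1971), pp.~69--82.

\bibitem{Kashin}
{\sc B.~S. Kashin}, {\em Diameters of some finite-dimensional sets and classes of smooth functions}, Izv. Akad. Nauk SSSR Ser. Mat., 41 (1977), pp.~334--351.

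\bibitem{Kesten}
{\sc H.~Kesten}, {\em Full Banach mean values on countable groups}, Math. Scand., 7 (1959), pp.~146--156.

\bibitem{Kunze}
{\sc R.~A. Kunze}, {\em $L_p$ Fourier transforms on locally compact unimodular groups}, Trans. Amer. Math. Soc., 89 (1958), pp.~519--540.

\bibitem{Linnell}
{\sc P.~A. Linnell}, {\em Division rings and group von Neumann algebras}, Forum Math., 5 (1993), pp.~561--576.

\bibitem{Nelson}
{\sc E.~Nelson}, {\em Notes on non-commutative integration}, J. Funct. Anal., 15 (1974), pp.~103--116.

\bibitem{Pisier}
{\sc G.~Pisier}, {\em The volume of convex bodies and Banach space geometry}, Cambridge University Press, Cambridge, 1989.

\bibitem{Runde}
{\sc V.~Runde}, {\em Local spectral properties of convolution operators on non-abelian groups}, Proc. Edinburgh Math. Soc. (2), 39 (1996), pp.~143--149.

\bibitem{Shneiberg}
{\sc I.~Ya. Shneiberg}, {\em Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled., 9 (1974), no.~2, pp.~214--229.

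\bibitem{Takesaki}
{\sc M.~Takesaki}, {\em Theory of operator algebras~II}, Springer, Berlin, 2003.

\bibitem{Tessera}
{\sc R.~Tessera}, {\em Left inverses of matrices with polynomial decay}, J. Funct. Anal., 259 (2010), pp.~2793--2813. arXiv:0801.1532.

\bibitem{Willis}
{\sc G.~A. Willis}, {\em Translation invariant functionals on $L^p(G)$ when $G$ is not amenable}, J. Austral. Math. Soc. Ser. A, 41 (1986), pp.~237--250.

\end{thebibliography}

\end{document}
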